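\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Ev}{\operatorname{Ev}}
\newcommand{\bc}{\mathbf{c}}
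\newcommand{\bk}{\mathbf{k}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}

\title{Elementary equivalence of bi-ordered free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Theorems of Kharlampovich--Myasnikov and Sela show that all non-abelian free groups have the same first-order theory.
In 1965 Kokorin asked for the elementary classification of bi-ordered free groups of fixed finite rank.
We give this classification for the bi-orders of profinite type, a class which includes the Magnus order and every other standard bi-order.
For these, the theory determines the rank, and it records exactly the automorphism-invariant arithmetical properties of the positive cone.
In particular, one sentence characterizes the Magnus-ordered free group among finitely generated bi-ordered groups, and elementary equivalence implies isomorphism on a dense open set of standard bi-orders.
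On the other hand, we find continuum many non-isomorphic standard bi-orders with the same theory.
Bi-orders that are not of profinite type are not classified here.
\end{abstract}

\maketitle

\section{Introduction}

First-order logic sees very little of a free group.
Kharlampovich and Myasnikov~\cite{KM06} and Sela~\cite{Sela} showed that it cannot even detect the rank of a non-abelian one.
Much less is known about what it sees once the group is given an order.

\begin{definition}
A \emph{bi-order} on a group is a total order preserved by multiplication on both sides.
We identify it with its \emph{positive cone} $P=\{g \mid g>1\}$.
A subgroup is \emph{convex} if it contains every element lying between two of its elements.
Two bi-ordered groups are \emph{elementarily equivalent} if they satisfy the same first-order sentences in the language $\{\cdot,{}^{-1},1,<\}$.
\end{definition}

Ordered abelian groups were classified up to elementary equivalence in the early 1960s, in work of Kargapolov~\cite{Kar} and Gurevich~\cite{Gur}.
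The first issue of the Kourovka Notebook, in 1965, asks for the same thing for free groups.

\begin{problem}[Kokorin {\cite[Problem 1.55]{Kou}}]\label{Prob}
Give an elementary classification of linearly ordered free groups with a fixed number of generators.
\end{problem}

The 2026 edition lists this problem without comment, and we have found no published work on it.
In this paper we solve it for a large class of bi-orders, which contains the classical ones.
Throughout, $F$ is a free group of finite rank $n\geq2$, and $F=F_1\supset F_2\supset\cdots$ is its lower central series.

\begin{definition}\label{Def:Type}
A bi-order on $F$ is \emph{of profinite type} if $F$ is a subgroup of a profinite group $\Gamma$ with the following properties.
\begin{enumerate}
\item Every open normal subgroup of $\Gamma$ contains a non-trivial convex subgroup of $F$.
\item No non-trivial element of $\Gamma$ commutes with two non-commuting elements of $F$.
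\end{enumerate}
\end{definition}

A bi-order is of profinite type as soon as each $F_k$ contains a non-trivial convex subgroup (Proposition~\ref{Prop:LCS}).
This covers the \emph{standard} bi-orders, for which each $F_k$ is itself convex, and so it covers the Magnus order.
It also covers the bi-orders for which the derived series is convex.
Moreover, every bi-order on a proper quotient of $F$ is induced by one of profinite type (Example~\ref{Exa:Quotient}).

To state the classification, fix a computable coding of reduced words by integers.
A positive cone is then a subset of $\ZZ$.

\begin{definition}
A set $\mathcal A$ of bi-orders on $F$ is \emph{arithmetical} if there is a sentence $\varphi$, in the language of rings with one extra unary predicate, such that $P\in\mathcal A$ exactly when $(\ZZ,+,\cdot,P)\models\varphi$.
It is \emph{invariant} if $\Aut(F)$ preserves it.
The \emph{arithmetical type} of $P$ is the collection of invariant arithmetical sets that contain $P$.
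\end{definition}

Our first result says that the rank and the arithmetical type form a complete set of elementary invariants.
Nothing is assumed about the second group except finite generation.

\begin{theorem}\label{Thm:Class}
Let $P$ be a bi-order of profinite type on $F$.
A finitely generated bi-ordered group is elementarily equivalent to $(F,P)$ if and only if it is isomorphic to $(F,Q)$ for some bi-order $Q$ with the same arithmetical type as $P$.
\end{theorem}

In many cases the arithmetical type pins down the bi-order up to automorphism.
We call $(F,P)$ \emph{first-order rigid} if every finitely generated bi-ordered group elementarily equivalent to it is isomorphic to it.
We topologize the set of bi-orders as a subspace of $\{0,1\}^F$.

\begin{theorem}\label{Thm:Rigid}
Let $P$ be a bi-order of profinite type on $F$.
\begin{enumerate}
\item Suppose that $P$ is definable in the ring $\ZZ$, as the Magnus order is.
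Then there is a sentence whose only finitely generated model, up to isomorphism, is $(F,P)$.
\item If $P$ is an isolated point of its $\Aut(F)$--orbit then $(F,P)$ is first-order rigid.
\item The hypothesis of \textup{(2)} holds on a dense open subset of the space of standard bi-orders.
\end{enumerate}
\end{theorem}

This might suggest that the answer to Problem~\ref{Prob} is simply ``isomorphism''.
It is not, even for standard bi-orders.

\begin{theorem}\label{Thm:Many}
There are continuum many standard bi-orders on $F$ which are elementarily equivalent and pairwise non-isomorphic.
\end{theorem}

\subsection{Bi-orders and definability}

The main step in the proof of Theorem~\ref{Thm:Class} is to evaluate all words by a single formula (Proposition~\ref{Prop:Ev}).
One consequence is that finitely generated subgroups are uniformly definable (Corollary~\ref{Cor:Subgroups}).
Without the order, every proper definable subgroup of $F$ is cyclic~\cite{KM13,PPST}.

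Our route to word evaluation has two parts.
The first is to define arithmetic on a cyclic subgroup, using a definable abelian quotient.
This is close in spirit to work of Ciobanu and Garreta~\cite{CG}, who encode Hilbert's tenth problem in equations over free groups with constraints in the abelianization.
The second part is to code finite sequences of group elements.
Such codings are known for many groups and algebras; see the survey of Kharlampovich, Myasnikov, and Sohrabi~\cite{KMS}.
Ours uses nested powers and uniqueness of roots, and appears to be new.

The passage from word evaluation to a single axiom follows an argument of Khelif~\cite{Khe}; see also Nies~\cite{Nies}.
Theorem~\ref{Thm:Many} is an application of a zero-one law, a method that Osin~\cite{Osin1,Osin2} developed to produce elementarily equivalent finitely generated groups.

\begin{remark}
Our solution of Problem~\ref{Prob} is partial, because not every bi-order is of profinite type (Example~\ref{Exa:Not}).
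The hypothesis is needed for one step only, namely Lemma~\ref{Lem:Read} and the construction that precedes it.
\end{remark}

\begin{question}
Does Theorem~\ref{Thm:Class} hold for every bi-order on $F$?
\end{question}

\subsection{Structure of the paper}

Section~\ref{Sec:Convex} collects background on convex subgroups and gives examples of bi-orders of profinite type.
In Section~\ref{Sec:Arith} we define arithmetic in an arbitrary bi-ordered free group.
Section~\ref{Sec:Store} contains the coding of sequences and the formula that evaluates words.
We deduce Theorems~\ref{Thm:Class} and~\ref{Thm:Rigid} in Section~\ref{Sec:Models}, and we prove Theorem~\ref{Thm:Many} in Section~\ref{Sec:Many}.

\section{Convex subgroups and profinite type}\label{Sec:Convex}

\subsection{Convex subgroups}

We use the following basic facts, for which see Clay and Rolfsen~\cite[Chapters 1 and 2]{CR}.
The convex subgroups of a bi-ordered group form a chain.
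The quotient by a normal convex subgroup is bi-ordered.
By H\"older's theorem, a bi-ordered group with no proper non-trivial convex subgroup embeds in $(\RR,+,<)$.
Finally, $x<y$ implies $x^q<y^q$ for $q\geq1$, which gives the following.

\begin{lemma}\label{Lem:Roots}
Let $C$ be a normal convex subgroup and let $q\geq1$.
If $x^q\equiv y^q \pmod C$ then $x\equiv y\pmod C$. \qed
\end{lemma}

Now fix a bi-order on $F$.
Write $|g|=\max(g,g^{-1})$, and let $Z(h)$ be the centralizer of $h$.
For $h\neq1$ the group $Z(h)$ is infinite cyclic.
Hence the smallest convex subgroup containing $h$ is
\begin{equation}\label{Eq:C}
C(h)=\{g \mid |g|\leq z\text{ for some }z\in Z(h)\}.
\end{equation}
The conjugates of $C(h)$ form a chain, so the smallest normal convex subgroup containing $h$ is
\begin{equation}\label{Eq:N}
N(h)=\bigcup_{x\in F}x^{-1}C(h)x.
\end{equation}
We also set $C(1)=N(1)=\{1\}$.

Since $F$ is finitely generated, it has a largest proper convex subgroup, namely
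\begin{equation}\label{Eq:T}
T=\{g \mid C(g)\neq F\}.
\end{equation}
This subgroup is normal.
By H\"older's theorem $F/T$ is torsion-free abelian, so $F_2\subset T$.

\subsection{Standard bi-orders}\label{Sec:Standard}

The term ``standard'' comes from Kin and Rolfsen~\cite[Appendix A]{KR}.
Put $L_k=F_k/F_{k+1}$.
Since $\bigcap F_k=\{1\}$, a standard bi-order is the same thing as an arbitrary choice of order on each free abelian group $L_k$.

The Magnus embedding identifies $L_k\otimes\QQ$ with the degree $k$ part of the free Lie algebra on $\QQ^n=L_1\otimes\QQ$, which is a subspace of $(\QQ^n)^{\otimes k}$; see~\cite[Chapter 5]{MKS}.
Under this identification $\Aut(F)$ acts through $\GL_n(\ZZ)$.
The \emph{Magnus order} declares an element of $L_k$ positive when its lexicographically first non-zero coefficient is positive.
It is computable, and so it is definable in $\ZZ$.

\subsection{Examples}

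\begin{proposition}\label{Prop:LCS}
If every $F_k$ contains a non-trivial convex subgroup then the bi-order is of profinite type.
\end{proposition}

\begin{proof}
Let $\Gamma$ be the pro-$2$ completion of $F$, which contains $F$.
Every open normal subgroup has nilpotent quotient, so it contains some $F_k$.
This gives Definition~\ref{Def:Type}(1).

Closed subgroups of a free pro-$2$ group are free pro-$2$, and a free pro-$2$ group with non-trivial center is procyclic~\cite[Chapters 7 and 8]{RZ}.
Suppose that $\gamma\neq1$ commutes with $v$ and $v'$.
Then the closed subgroup generated by $\gamma$, $v$, and $v'$ is procyclic, so $v$ and $v'$ commute.
This gives Definition~\ref{Def:Type}(2).
\end{proof}

\begin{example}\label{Exa:Quotient}
Let $R\neq\{1\}$ be a normal subgroup, and suppose that $F/R$ is bi-ordered.
Order the elements outside $R$ by their images in $F/R$, and order $R$ by restricting a standard bi-order of $F$.
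Each $R\cap F_k$ is convex and non-trivial, so Proposition~\ref{Prop:LCS} applies.
\end{example}

\begin{example}
Suppose that $F$ is embedded in the group of integer power series $t+c_2t^2+c_3t^3+\cdots$ under composition.
Order $F$ by the sign of the first non-zero $c_i$, and let $\Gamma$ be the group of all such series over the $p$--adic integers.
The elements of $F$ congruent to $t$ modulo $t^{k+1}$ form a convex subgroup containing $F_k$.
This gives Definition~\ref{Def:Type}(1).
In characteristic zero the centralizer of a non-trivial series of this form is abelian~\cite{Baker}, which gives Definition~\ref{Def:Type}(2).
\end{example}

\begin{example}\label{Exa:Not}
Let $F=\langle t,b\rangle$, and let $K$ be the normal closure of $b$.
It is free on the elements $b_i=t^{-i}bt^i$.
Let $K_i$ be the normal closure in $K$ of $\{b_j \mid j\leq i\}$, so that $\bigcup K_i=K$ and $\bigcap K_i=\{1\}$.
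Restrict a bi-order of the free group $K/K_{-1}$ to $K_0/K_{-1}$, and transport it to each $K_i/K_{i-1}$ by powers of $t$.
Together with an order on $F/K\cong\ZZ$, this defines a bi-order on $F$.

Every non-trivial convex subgroup contains some $K_i$.
So a normal subgroup that contains a non-trivial convex subgroup contains $K$.
Therefore this bi-order is not of profinite type.
\end{example}

\section{Arithmetic in a bi-ordered free group}\label{Sec:Arith}

In this section the bi-order on $F$ is arbitrary.
None of the formulas that we write down depends on it.
By \eqref{Eq:C}, \eqref{Eq:N}, and \eqref{Eq:T}, the subgroup $T$ and the relation $g\in N(h)$ are definable.

\begin{definition}
A \emph{scale} is an element $a\notin T$ which is the least positive element of $Z(a)$.
\end{definition}

The set of scales is definable.
It is non-empty, because the positive generator of $Z(g)$ is a scale whenever $g\notin T$.
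Fix a scale $a$, and allow it as a parameter.
We identify the integer $k$ with $a^k$, so that $Z(a)$ becomes the ordered group $\ZZ$.
To define multiplication we need a classical fact.

\begin{theorem}[Lyndon and Sch\"utzenberger~\cite{LS}]\label{Thm:LS}
If $x^iy^j=z^k$ in a free group and $i,j,k\geq2$, then $x$, $y$, and $z$ commute. \qed
\end{theorem}

\begin{lemma}\label{Lem:Mult}
Multiplication of integers is definable on $Z(a)$.
\end{lemma}

\begin{proof}
Let $j\geq2$.
We claim that $j$ divides $k$ if and only if every $x\in a^jT$ commutes with some element of $a^kT$.
If $j$ divides $k$ then the element $x^{k/j}$ will do.

For the converse, choose $c\in F_2$ not commuting with $a$, and let $x=a^jc^2\in a^jT$.
By Theorem~\ref{Thm:LS}, $x$ is not a proper power, so $Z(x)=\langle x\rangle$.
Hence $a^{ij}T=x^iT=a^kT$ for some $i$.
Since $aT$ has infinite order, $k=ij$.

We finish with a well-known trick; compare~\cite{Rob}.
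For $k\geq2$, the integer $k^2+k$ is the least positive common multiple of $k$ and $k+1$.
So squaring is definable, and $2kl=(k+l)^2-k^2-l^2$ defines multiplication.
\end{proof}

Thus we may quantify over finite sequences of integers and over words, and we may apply any computable function to them.
Let
\[
A=\bigcup_{j\geq1}a^jT.
\]
This set is definable.
It is closed under positive powers and under multiplication by elements of $T$.

\begin{lemma}\label{Lem:Exp}
The map $A\times\ZZ\to F$ given by $(x,k)\mapsto x^k$ is definable.
\end{lemma}

\begin{proof}
Let $x\in a^jT$ with $j\geq1$.
Since $F/T$ is torsion-free, the cyclic group $Z(x)$ meets $T$ trivially.
So $x^k$ is the only element of $Z(x)\cap a^{jk}T$.
Now apply Lemma~\ref{Lem:Mult}.
\end{proof}

\section{Storing sequences}\label{Sec:Store}

The idea of the coding is as follows.
Consider a recursion $k_j=k_{j-1}^{r_j}v_j$, where the elements $v_1,\dots,v_m$ lie in smaller and smaller normal convex subgroups.
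Modulo a subgroup containing all $v_i$ with $i>j$, the last term $k_m$ is a power of $k_j$.
So we can recover $k_j$ modulo that subgroup by extracting a root.
In a finite quotient of order $r_j$, the element $k_j$ agrees with $v_j$.
Thus, if we replace $v_j$ by a conjugate, then $k_m$ remembers something about the conjugating element.

We have no formula saying that the parameters of this recursion are well chosen.
Instead we show that every choice allows us to write a sequence (Lemma~\ref{Lem:Write}), and that some choice allows us to read it (Lemma~\ref{Lem:Read}).
This will be enough.

\subsection{Frames}

Bold letters denote pairs of elements of $F$.
Products, powers, conjugates, and congruences of pairs are taken coordinatewise.

Suppose that we are given $\ell\in A$ and positive integers $r_1,\dots,r_m$.
For $0\leq j\leq m$, put
\begin{equation}\label{Eq:Cj}
q_j=r_{j+1}\cdots r_m
\qquad\text{and}\qquad
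C_j=\bigcap_{x\in A}N(x^{-q_j}\ell),
\end{equation}
where $q_m=1$.
Each $C_j$ is a normal convex subgroup.
Since $x^{q_{j-1}}=(x^{r_j})^{q_j}$, we have $C_0\supset C_1\supset\cdots\supset C_m$.

\begin{definition}\label{Def:Frame}
A \emph{frame} of length $m\geq1$ is a tuple $\kappa=(\ell,\bc,r_1,\dots,r_m)$, with $\ell$ and the $r_j$ as above and $\bc\in A^2$, satisfying the following.
\begin{enumerate}
\item $C_0\subset T$.
\item For each $0\leq j\leq m$ there is $\bc_j\in A^2$ with $\bc\equiv\bc_j^{q_j}\pmod{C_j}$.
\end{enumerate}
\end{definition}

\begin{definition}\label{Def:Slot}
Let $\kappa$ be a frame of length $m$, let $\bk\in F^2$, and let $1\leq j\leq m$.
The \emph{$j$th slot} $E_j(\kappa,\bk)$ is the set of $g\in F$ for which there are $\bx,\by\in A^2$ and $\bv\in T^2$ with
\begin{equation}\label{Eq:Slot}
\bc\equiv(\bx^{r_j}\bv)^{q_j}
\quad\text{and}\quad
\bk\equiv(\by^{r_j}g^{-1}\bv g)^{q_j}
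\pmod{C_j}.
\end{equation}
\end{definition}

The sequence $(r_1,\dots,r_m)$ is coded by one integer, so a frame is given by four elements of $F$.
Only elements of $A$ are raised to powers in \eqref{Eq:Cj}, \eqref{Eq:Slot}, and Definition~\ref{Def:Frame}.
By Lemmas~\ref{Lem:Mult} and~\ref{Lem:Exp}, the set of frames is therefore definable.
So is the relation $g\in E_j(\kappa,\bk)$, with $g$, $j$, $\kappa$, and $\bk$ all varying.

\subsection{Writing}

\begin{lemma}\label{Lem:Write}
Let $\kappa$ be any frame of length $m$, and let $g_1,\dots,g_m\in F$.
Then there is $\bk\in F^2$ such that $g_j\in E_j(\kappa,\bk)$ for all $j$.
\end{lemma}

\begin{proof}
Choose $\bc_0,\dots,\bc_m$ as in Definition~\ref{Def:Frame}(2), and set $\bv_j=\bc_{j-1}^{-r_j}\bc_j$.
Modulo $C_{j-1}$ we have
\[
\bc_j^{q_j}\equiv\bc\equiv(\bc_{j-1}^{r_j})^{q_j}.
\]
By Lemma~\ref{Lem:Roots}, both coordinates of $\bv_j$ lie in $C_{j-1}$, and hence in $T$.
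Define pairs in $A^2$ by
\[
\bk_0=\bc_0,\qquad \bk_j=\bk_{j-1}^{r_j}\,g_j^{-1}\bv_jg_j,
\]
and let $\bk=\bk_m$.
For $i>j$ the coordinates of $\bv_i$ lie in the normal subgroup $C_j$.
Therefore $\bk\equiv\bk_j^{q_j}\pmod{C_j}$.
So \eqref{Eq:Slot} holds for $g=g_j$, with $\bx=\bc_{j-1}$, $\by=\bk_{j-1}$, and $\bv=\bv_j$.
\end{proof}

\subsection{Reading}

For the rest of this section the bi-order is of profinite type, and $\Gamma$ is as in Definition~\ref{Def:Type}.
Fix an open normal subgroup $\Gamma_0$ of $\Gamma$ and an integer $m\geq1$.

By Definition~\ref{Def:Type}(1) and \eqref{Eq:N}, every open normal subgroup of $\Gamma$ contains a non-trivial convex subgroup that is normal in $F$.
Since convex subgroups form a chain, we can take this subgroup inside any given non-trivial normal convex subgroup.

\begin{lemma}\label{Lem:Compact}
Let $v,v'\in F$ be non-commuting elements.
For every sufficiently small open normal subgroup $W$ of $\Gamma$, each element of $\Gamma$ that commutes with $v$ and $v'$ modulo $W$ lies in $\Gamma_0$.
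\end{lemma}

\begin{proof}
Let $X_W$ be the set of elements outside $\Gamma_0$ that commute with $v$ and $v'$ modulo $W$.
These sets are compact, and they decrease with $W$.
Their intersection is empty by Definition~\ref{Def:Type}(2).
Hence one of them is empty.
\end{proof}

\begin{construction}\label{Con:Frame}
We build non-trivial normal convex subgroups
\[
T=B_0\supset B_1'\supset B_1\supset\cdots\supset B_m'\supset B_m.
\]
Given $B_{j-1}$, make the following choices in turn.
\begin{enumerate}
\item Choose $u_j\in B_{j-1}$ with $u_j\neq1$, and an open normal subgroup $U_j$ of $\Gamma$ with $u_j\notin U_j$.
\item Choose $B_j'\subset B_{j-1}\cap U_j$.
\item Choose a pair $\bv_j$ of non-commuting elements of $B_j'$.
This is possible because non-trivial normal subgroups of $F$ are non-abelian.
\item Choose an open normal subgroup $W_j\subset U_j$ that satisfies Lemma~\ref{Lem:Compact} for the pair $\bv_j$.
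Let $r_j=[\Gamma:W_j]$, so that every $r_j$th power lies in $W_j$.
\item Choose $B_j\subset B_j'\cap W_j$.
\end{enumerate}
Now define elements of $A$ and of $A^2$ by
\[
\ell_0=a,\quad \ell_j=\ell_{j-1}^{r_j}u_j,
\qquad\qquad
\bc_0=(a,a),\quad \bc_j=\bc_{j-1}^{r_j}\bv_j.
\]
Put $\ell=\ell_m$, $\bc=\bc_m$, and $\kappa=(\ell,\bc,r_1,\dots,r_m)$.
\end{construction}

The purpose of $\ell$ is to place the subgroups $C_j$ of \eqref{Eq:Cj} at the right depths.

\begin{lemma}\label{Lem:Sandwich}
We have $C_j\subset B_j$ for $0\leq j\leq m$, and $B_j'\subset C_{j-1}$ for $1\leq j\leq m$.
\end{lemma}

\begin{proof}
For $i>j$ we have $u_i\in B_j$.
Hence
\begin{equation}\label{Eq:Ell}
\ell\equiv\ell_j^{q_j}\pmod{B_j}.
\end{equation}
It follows that $C_j\subset N(\ell_j^{-q_j}\ell)\subset B_j$.

For the second inclusion, let $x\in A$.
We must show that $N(x^{-q_{j-1}}\ell)$ contains $B_j'$.
As convex subgroups form a chain, it suffices to show that $x^{-q_{j-1}}\ell\notin B_j'$.
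Suppose otherwise.
Then \eqref{Eq:Ell} gives $(x^{r_j})^{q_j}\equiv\ell_j^{q_j}\pmod{B_j'}$.
By Lemma~\ref{Lem:Roots},
\[
x^{r_j}\equiv\ell_{j-1}^{r_j}u_j\pmod{B_j'}.
\]
But $U_j$ contains $B_j'$ and all $r_j$th powers.
So $u_j\in U_j$, contrary to the choice of $U_j$.
\end{proof}

\begin{lemma}\label{Lem:Read}
The tuple $\kappa$ of Construction~\ref{Con:Frame} is a frame.
For every $\bk\in F^2$ and every $1\leq j\leq m$, any two elements of $E_j(\kappa,\bk)$ are congruent modulo $\Gamma_0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{Lem:Sandwich} we have $C_0\subset T$.
For $i>j$, the same lemma puts the coordinates of $\bv_i$ in $B_{j+1}'\subset C_j$.
Therefore $\bc\equiv\bc_j^{q_j}\pmod{C_j}$, and $\kappa$ is a frame.

Let $g\in E_j(\kappa,\bk)$, and take $\bx$, $\by$, and $\bv$ as in \eqref{Eq:Slot}.
The first congruence and Lemma~\ref{Lem:Roots} give
\[
\bx^{r_j}\bv\equiv\bc_j=\bc_{j-1}^{r_j}\bv_j\pmod{C_j}.
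\]
The subgroup $W_j$ contains $C_j$, since $C_j\subset B_j$, and it contains all $r_j$th powers.
Hence $\bv\equiv\bv_j\pmod{W_j}$.

By the second congruence, $\by^{r_j}g^{-1}\bv g$ is a $q_j$th root of $\bk$ modulo $C_j$.
Such a root is unique modulo $C_j$, and modulo $W_j$ it equals $g^{-1}\bv_jg$.
So the class of $g^{-1}\bv_jg$ modulo $W_j$ is the same for all $g\in E_j(\kappa,\bk)$.
If $g$ and $g'$ are two elements of the slot, then $g'g^{-1}$ commutes with both coordinates of $\bv_j$ modulo $W_j$.
By the choice of $W_j$, we have $g'g^{-1}\in\Gamma_0$.
\end{proof}

\subsection{Evaluating words}

\begin{proposition}\label{Prop:Ev}
For each $d\geq1$ there is a formula $\Ev(a,w,x_1,\dots,x_d,g)$ with the following property.
Suppose that the bi-order on $F$ is of profinite type, that $a$ is a scale, and that $w\in Z(a)$ codes a word in $d$ letters and their inverses.
Then $\Ev$ holds if and only if $g=w(x_1,\dots,x_d)$.
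\end{proposition}

\begin{proof}
Let $w$ have length $m-1$.
Let $s_j\in\{x_1^{\pm1},\dots,x_d^{\pm1}\}$ be the value of its $j$th letter, which is a definable function of $j$, $w$, and the $x_i$.
The formula $\Ev$ says that for every frame $\kappa$ of length $m$ there is $\bk\in F^2$ such that the slots $E_j=E_j(\kappa,\bk)$ satisfy the following.
\begin{enumerate}
\item $1\in E_1$ and $g\in E_m$.
\item For each $1\leq j<m$ there is $y\in E_j$ with $ys_j\in E_{j+1}$.
\end{enumerate}
Put $g_j=s_1\cdots s_{j-1}$, so that $g_1=1$ and $g_m=w(x_1,\dots,x_d)$.
If $g=g_m$ then $\Ev$ holds by Lemma~\ref{Lem:Write}.

Conversely, suppose that $\Ev$ holds.
Let $\Gamma_0$ be any open normal subgroup of $\Gamma$, and apply $\Ev$ to the frame of Construction~\ref{Con:Frame}.
By Lemma~\ref{Lem:Read}, each $E_j$ lies in a single coset of $\Gamma_0$.
We have $E_1\subset\Gamma_0$ by (1), and then $E_j\subset\Gamma_0g_j$ by (2) and induction.
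Thus $g\in\Gamma_0g_m$.
As $\Gamma_0$ was arbitrary, $g=g_m$.
\end{proof}

Quantifying over $a$ and $w$ gives the following.

\begin{corollary}\label{Cor:Subgroups}
For a bi-order of profinite type, the relation $g\in\langle x_1,\dots,x_d\rangle$ is definable without parameters, for each $d$.
So is the set of bases of $F$, since these are its generating $n$--tuples. \qed
\end{corollary}

\section{Finitely generated models}\label{Sec:Models}

\subsection{Proof of Theorem~\ref{Thm:Class}}

Fix formulas in the language of rings which define, in $\ZZ$, the set of codes of reduced words in $n$ letters, the product of two such words, and the length $\lambda$ of a word.
In any ring $R$ these formulas define a set $\mathsf F(R)$ with some relations on it.
We have $\mathsf F(\ZZ)=F$.

Let $\sigma$ be the sentence which says of a structure $G$ that it is a bi-ordered group, that the formula defining scales has a solution, and that the following hold for every solution $a$.
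\begin{enumerate}
\item The formula of Lemma~\ref{Lem:Mult} makes the ordered group $R=Z(a)$ into a discretely ordered commutative ring.
\item $\mathsf F(R)$ is a group.
Also, $\lambda$ is a function from $\mathsf F(R)$ onto the non-negative elements of $R$, with $\lambda(w^{-1})=\lambda(w)$ and $\lambda(ww')\leq\lambda(w)+\lambda(w')$.
\item For each $\bar x\in G^n$, the formula $\Ev$ defines a homomorphism $e_{\bar x}\colon\mathsf F(R)\to G$ that sends the $i$th letter to $x_i$.
\item For some $\bar x$, the map $e_{\bar x}$ is a bijection.
\end{enumerate}
By Proposition~\ref{Prop:Ev}, the sentence $\sigma$ holds for every bi-order of profinite type on $F$.

\begin{lemma}\label{Lem:Standard}
Let $G$ be a finitely generated model of $\sigma$.
Then $G$ is free of rank $n$.
For every $a$ as above, $R$ is isomorphic to $\ZZ$ and $e_{\bar x}(w)=w(\bar x)$ for all $w\in F$.
\end{lemma}

\begin{proof}
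By (3) and (4), the group $\mathsf F(R)$ is finitely generated.
Let $\lambda_0\geq1$ be an element of $R$ that bounds the lengths of a finite set of generators.
By (2), every length is at most $k\lambda_0$ for some ordinary integer $k$.

Let $\nu\geq0$ be an element of $R$.
Then $\nu\lambda_0$ is a length, so $\nu\leq k$ for some ordinary integer $k$.
Since $R$ is discretely ordered, it follows that $R\cong\ZZ$.
Thus $\mathsf F(R)=F$, and the remaining claims follow from (3) and (4).
\end{proof}

\begin{lemma}\label{Lem:Translate}
Let $\mathcal A$ be an invariant arithmetical set of bi-orders on $F$.
There is a sentence $\sigma_{\mathcal A}$ such that, whenever $(F,Q)$ satisfies $\sigma$, it satisfies $\sigma_{\mathcal A}$ if and only if $Q\in\mathcal A$.
\end{lemma}

\begin{proof}
Let $\varphi$ define $\mathcal A$.
The sentence $\sigma_{\mathcal A}$ says that there are a scale $a$ and a tuple $\bar x$ such that $e_{\bar x}$ is bijective and $\varphi$ holds in the ring $Z(a)$, with the extra predicate interpreted as $\{w \mid e_{\bar x}(w)>1\}$.
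By Lemma~\ref{Lem:Standard}, the bijections $e_{\bar x}$ are exactly the automorphisms of $F$.
So $\sigma_{\mathcal A}$ says that some member of the orbit of $Q$ lies in $\mathcal A$.
Since $\mathcal A$ is invariant, this is equivalent to $Q\in\mathcal A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Class}]
A finitely generated bi-ordered group that is elementarily equivalent to $(F,P)$ satisfies $\sigma$.
By Lemma~\ref{Lem:Standard}, it is isomorphic to $(F,Q)$ for some $Q$.
By Lemma~\ref{Lem:Translate}, the bi-orders $P$ and $Q$ lie in the same invariant arithmetical sets.

For the converse, note that the group $F$ is definable in $\ZZ$.
So for any sentence $\psi$ about bi-ordered groups, the set $\{Q \mid (F,Q)\models\psi\}$ is arithmetical.
It is also invariant.
Therefore bi-orders with the same arithmetical type are elementarily equivalent.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm:Rigid}}

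Automorphisms of $F$ are coded by the images of a basis, and they act computably on words.
So we may quantify over them when defining arithmetical sets.

\begin{proof}[Proof of parts \textup{(1)} and \textup{(2)}]
If $P$ is definable in $\ZZ$ then its orbit $\mathcal A$ is an invariant arithmetical set.
By Lemmas~\ref{Lem:Standard} and~\ref{Lem:Translate}, the sentence $\sigma\wedge\sigma_{\mathcal A}$ proves part (1).

For part (2), choose a finite set $S\subset P$ such that no other member of the orbit of $P$ contains $S$.
For $g\in P$, let $\mathcal A_g$ be the set of bi-orders $Q$ such that some member of the orbit of $Q$ contains $S$, and every such member also contains $g$.
Each $\mathcal A_g$ is invariant and arithmetical, and it contains $P$.

Suppose that $Q$ has the same arithmetical type as $P$.
Then $Q$ lies in every $\mathcal A_g$.
So some member of the orbit of $Q$ contains $P$, and hence equals $P$.
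Now apply Theorem~\ref{Thm:Class}.
\end{proof}

For part (3) we need two further facts.
First, each order on a non-zero finite-dimensional rational vector space has a \emph{leading functional}: a non-zero real linear functional that is non-negative on the positive cone.
It exists by H\"older's theorem.
It is unique up to a positive factor, because two functionals that are not positive multiples of each other take opposite signs on some rational vector.
A limit of normalized leading functionals is a leading functional of the limit order, so the corresponding ray depends continuously on the order.
The second fact is the following.

\begin{theorem}[Klyachko~\cite{Kly}]\label{Thm:Kly}
Let $\mu$ be a partition of $k>6$ with at most $n$ parts, other than $(k)$ and $(1^k)$.
Then the irreducible $\GL_n(\QQ)$--module with highest weight $\mu$ occurs in the degree $k$ part of the free Lie algebra on $\QQ^n$. \qed
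\end{theorem}

\begin{proof}[Proof of part \textup{(3)}]
For $j\geq2$, apply Theorem~\ref{Thm:Kly} to the partition $(2j+2,2j,\dots,2j)$ with $n$ parts.
The corresponding module is $\Sym^2\QQ^n\otimes\det^{2j}$.
So $L_{2jn+2}\otimes\QQ$ has a $\GL_n(\ZZ)$--submodule $V_j$ isomorphic to $\Sym^2\QQ^n$.

A standard bi-order $P$ orders $V_j$, and its leading functional there is a real quadratic form in $n$ variables.
Let $\rho_j(P)$ be the ray through this form.
The map $\rho_j$ is continuous and $\GL_n(\ZZ)$--equivariant.
Let $\mathcal U$ be the set of standard bi-orders $P$ for which some $\rho_j(P)$ is positive definite.
This set is open.
It is also dense, since a basic open set constrains the orders on only finitely many of the groups $L_k$.

Suppose that $\rho_j(P)$ is positive definite.
The group $\GL_n(\ZZ)$ acts properly discontinuously on the space of rays of positive definite forms.
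So some neighborhood of $P$ contains only finitely many points of its orbit.
Thus every $P\in\mathcal U$ is isolated in its orbit.
\end{proof}

\section{Many bi-orders with one theory}\label{Sec:Many}

We now prove Theorem~\ref{Thm:Many}, by writing the Magnus order in a random real basis.

\subsection{The family}

Let $M\in\SL_n(\RR)$.
Its columns form an ordered basis of $\RR^n$, and their tensor products form a lexicographically ordered basis of $(\RR^n)^{\otimes k}$.
Declare an element of $L_k\subset(\RR^n)^{\otimes k}$ positive if its first non-zero coefficient in this basis is positive.
By Section~\ref{Sec:Standard}, this defines a standard bi-order $P_M$.

\begin{lemma}\label{Lem:Invariant}
For every sentence $\psi$, the set $X_\psi=\{M \mid (F,P_M)\models\psi\}$ is Borel.
It is invariant under left multiplication by $\SL_n(\ZZ)$ and under right multiplication by positive diagonal matrices in $\SL_n(\RR)$.
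\end{lemma}

\begin{proof}
For each $g\in F$, the condition $g\in P_M$ is semi-algebraic in $M$.
Since $F$ is countable, induction on formulas shows that $X_\psi$ is Borel.
Each $\gamma\in\SL_n(\ZZ)$ is induced by an automorphism of $F$, and this automorphism carries $P_M$ to $P_{\gamma M}$.
Finally, rescaling the columns of $M$ by positive numbers does not change the sign of any coefficient.
\end{proof}

\subsection{A zero-one law}

\begin{theorem}[Moore; see {\cite[Theorem 2.2.6]{Zim}}]\label{Thm:Moore}
Suppose that a Borel subset of $\SL_n(\RR)$ is invariant under left multiplication by $\SL_n(\ZZ)$ and under right multiplication by a non-compact closed subgroup.
Then it is null or conull for Haar measure. \qed
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{Thm:Many}]
By Lemma~\ref{Lem:Invariant} and Theorem~\ref{Thm:Moore}, each $X_\psi$ is null or conull.
There are countably many sentences.
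So there is a conull Borel set $X\subset\SL_n(\RR)$ such that the groups $(F,P_M)$, for $M\in X$, are all elementarily equivalent.

The leading functional of $P_M$ on $L_1\otimes\QQ$ is the first row of $M^{-1}$.
Thus $P_M$ determines the direction of this row.
By Fubini's theorem, almost every direction arises from some $M\in X$, so there are continuum many distinct bi-orders $P_M$ with $M\in X$.
Since $\Aut(F)$ is countable, they fall into continuum many isomorphism classes.
\end{proof}

\end{document}
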